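\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\RNp}{\mathbb{R}_{\geq 0}}
\newcommand{\RNpp}{\mathbb{R}_{>0}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\bR}{\bar{R}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
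\newcommand{\muh}{\mu^{\#}}
\newcommand{\As}[1]{\mathrm{A}(#1)}

\title{Aging and sub-aging for non-symmetric Bouchaud trap models\\ on resistance metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noda proved convergence, aging and sub-aging for symmetric Bouchaud trap models (BTMs) on converging electrical networks. We extend these theorems to every value of the asymmetry parameter, replacing the resistance metric in the assumptions by its average over the traps. For graphs nothing more is needed, not even a bound on degrees. For weighted networks we ask that no single edge has macroscopic resistance. For bounded-degree graphs satisfying the original assumption, the averaged assumption is necessary and sufficient for convergence. It then always holds along subsequences, but it can fail along the whole sequence. We verify it for the Sierpi\'nski gasket and carpet, critical Galton-Watson trees and the critical Erd\H{o}s-R\'enyi random graph. The proof rests on two inequalities for random effective resistances that need no ellipticity.
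\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A disordered system is said to age if its correlations at large times keep depending on how long ago it was prepared. The trap model of Bouchaud \cite{Bou} is the standard toy model for this effect. In the form studied by Rinn, Maass and Bouchaud \cite{RMB}, it is the Markov chain on a graph that jumps from $x$ to a neighbor $y$ at rate $\xi_x^{a-1}\xi_y^{a}$, where the depths $\xi_x$ are i.i.d.\ and heavy-tailed and $a\in[0,1]$. In the symmetric case $a=0$, the chain is a time change of the simple random walk. If $a>0$, deep traps attract the walk, and so the traps alter the geometry as well as the clock.

On $\ZN$, aging was proven by Fontes, Isopi and Newman \cite{FIN} for $a=0$. Ben Arous and \v{C}ern\'y \cite{BC} obtained aging and sub-aging there for all $a\in[0,1]$. Non-symmetric models have also been treated on higher-dimensional lattices \cite{BaC,GS} and on complete graphs \cite{BFGGM}, where the limits are of a different kind. For general low-dimensional graphs, Croydon, Hambly and Kumagai \cite{CHK} found the scaling limit of the symmetric model under a volume doubling condition. Using \cite{Cro}, Noda \cite[Theorems 1.6 and 1.9]{Noda} weakened this condition and proved aging and sub-aging, again for $a=0$. The case $a>0$ is raised in \cite[Remark 1.18]{Noda} and left open, the obstacle being that the resistance metric then depends on the traps. In this paper we treat all $a\geq 0$.

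We first fix notation. An \emph{electrical network} $G$ is a connected simple graph with countable vertex set $V_G$ and symmetric conductances $\mu_G(x,y)$, positive exactly on edges, such that $\mu_G(x):=\sum_y\mu_G(x,y)<\infty$. By a \emph{graph} we mean a network with unit conductances. We set $\form_G(f):=\sum_{\{x,y\}}\mu_G(x,y)(f(x)-f(y))^2$ and, for disjoint $U,W\subseteq V_G$,
\[
R_G(U,W):=\bigl(\inf\{\form_G(f)\mid f|_U=1,\ f|_W=0\}\bigr)^{-1},
\qquad
\fr_G:=\sup_{x\sim y}\mu_G(x,y)^{-1}.
\]
In particular, $R_G(U,\emptyset)=\infty$. Fix $\alpha\in(0,1)$, $a\geq0$, and a positive random variable $\xi$ such that $\sP(\xi\geq u)$ is regularly varying at infinity with index $-\alpha$. We assume throughout that
\[
m:=\sE[\xi^{-a}]<\infty .
\]
This is automatic in the usual setting, where $\xi\geq1$.

\begin{dfn}[The BTM with parameter $a$]
Let $(\xi_x)_{x\in V_G}$ be independent copies of $\xi$ and set $\nu_G:=\sum_x\xi_x\delta_x$. Let $G^\xi$ have the conductances $\mu_G^\xi(x,y):=\mu_G(x,y)\xi_x^a\xi_y^a$. The BTM is the minimal Markov chain with jump rates $\mu^\xi_G(x,y)/\xi_x$. We write $R_G^\xi:=R_{G^\xi}$ and call $\bR_G:=\sE[R_G^\xi]$ the \emph{averaged resistance}.
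\end{dfn}

In all of our results, either $\sE[\xi^a]<\infty$, or $\fr_G<\infty$ and hence $G$ is locally finite. Thus $G^\xi$ is almost surely an electrical network. On pairs of vertices $\bR_G$ is a deterministic metric, and Thomson's principle gives
\begin{equation}\label{eq:upper}
\bR_G\leq m^2R_G .
\end{equation}

Let $(G_n)_{n\geq1}$ be networks with roots $\rho_n$. We abbreviate the subscript $G_n$ to $n$ and write $\muh_n$ for the counting measure on $V_n$. Let $a_n,b_n\to\infty$ and $c_n:=\inf\{u>0\mid\sP(\xi>u)<b_n^{-1}\}$.

\begin{assum}[$\As{a}$]\label{as:A}
The sets $V_n$ lie in a boundedly-compact metric space $(M,d)$, and each has finitely many points in every ball. There are a closed set $F\subseteq M$, a point $\rho\in F$, a continuous metric $R$ on $F$ and a non-atomic Radon measure $\mu$ with support $F$ for which the following hold, where $B_r$ is the open $d$-ball of radius $r$ about $\rho$.
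\begin{enumerate}
\item We have $\rho_n\to\rho$ and $b_n^{-1}\muh_n\to\mu$ vaguely. Accumulation points of sequences $x_n\in V_n$ lie in $F$. If $x_n,y_n\in V_n$ converge to $x,y$, then $a_n^{-1}\bR_n(x_n,y_n)\to R(x,y)$.
\item $\displaystyle\lim_{r\to\infty}\liminf_{n\to\infty}a_n^{-1}\bR_n(\rho_n,V_n\setminus B_r)=\infty$.
\end{enumerate}
\end{assum}

Local Gromov-Hausdorff-vague convergence of $(V_n,a_n^{-1}\bR_n,\rho_n,b_n^{-1}\muh_n)$ gives (i) with isometric embeddings. Hence \cite[Assumption 1.5]{Noda} implies $\As{0}$. We also use the condition
\begin{equation}\label{eq:S}
\fr_n/a_n\to0, \tag{S}
\end{equation}
which says that single edges are negligible. It holds for every sequence of graphs, since $a_n\to\infty$.

Let $X_n$ be the BTM on $G_n$. Given the traps, let $\tilde\law_n$ be the law of $\tilde X_n(t):=X_n(a_nc_nt)$ started at $\rho_n$, and set
\[
\tilde\Phi_n(s,t):=P_{\rho_n}\bigl(\tilde X_n(s)=\tilde X_n(t)\in V_n\bigr),\qquad s,t>0 .
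\]
Should the chain explode, we send it to the point at infinity of $M$. Paths are thus elements of $D(\RNp,M\cup\{\infty\})$, which carries the $J_1$ topology. If there is no explosion, as in all of our examples, the extra point can be ignored.

Let $\sum_i\delta_{(x_i,v_i)}$ be a Poisson random measure with intensity $\mu(dx)\,\alpha v^{-1-\alpha}dv$, and set $\nu:=\sum_iv_i\delta_{x_i}$. Almost surely, $\nu$ is a Radon measure and the $x_i$ are distinct and dense in $F$. If $(F,R)$ is a recurrent resistance metric space (see Section \ref{sec:res}), we write $X^\nu$ for the process associated with $(F,R,\nu)$, $\law^\nu$ for its law when started at $\rho$, and $\Phi^\nu(s,t):=P_\rho(X^\nu(s)=X^\nu(t))$. As in \cite{Noda}, discrete measures converge in the \emph{vague-and-point-process topology} if they converge vaguely and the point measures formed by the positions and weights of their atoms converge vaguely on $M\times\RNpp$.

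\begin{thm}[Aging]\label{thm:aging}
Let $a\geq0$, and assume $\As{a}$ and \eqref{eq:S}. Then $(F,R)$ is a recurrent resistance metric space and
\[
(c_n^{-1}\nu_n,\ \tilde\law_n,\ \tilde\Phi_n)\xrightarrow{\mathrm d}(\nu,\ \law^\nu,\ \Phi^\nu).
\]
The three coordinates carry the vague-and-point-process topology, the weak topology, and the topology of locally uniform convergence on $\RNpp^2$. Almost surely, $\law^\nu$ is concentrated on continuous paths, and $0<\Phi^\nu(s,t)<1$ for $s\neq t$.
\end{thm}

The chain leaves $x$ at rate $\xi_x^{a-1}w_n(x)$, where $w_n(x):=\sum_y\mu_n(x,y)\xi_y^a$. The sub-aging scale therefore depends on $a$. For $s\geq0$ and $t>0$, let $\tilde\Psi_n(s,t)$ be the probability that $X_n$ stays at one vertex throughout $[a_nc_nt,\ a_nc_nt+c_n^{1-a}s]$. Then
\begin{equation}\label{eq:Psi}
\tilde\Psi_n(s,t)=\sum_{x\in V_n}P_{\rho_n}(\tilde X_n(t)=x)\exp\bigl(-s\,w_n(x)(\xi_x/c_n)^{a-1}\bigr).
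\end{equation}

\begin{assum}\label{as:marks}
The measures $b_n^{-1}\sum_{x\in V_n}\delta_x\otimes\sP(w_n(x)\in\cdot)$ converge vaguely on $M\times\RNp$ to a measure $\dot\mu$ with first marginal $\mu$.
\end{assum}

Under this assumption we build $\nu$ from a Poisson random measure $\dot\pi=\sum_i\delta_{(x_i,w_i,v_i)}$ with intensity $\dot\mu(dx\,dw)\,\alpha v^{-1-\alpha}dv$.

\begin{thm}[Sub-aging]\label{thm:sub}
Let $a\geq0$, and assume $\As{a}$, \eqref{eq:S} and Assumption \ref{as:marks}. Then, jointly with the convergence in Theorem \ref{thm:aging}, $\tilde\Psi_n$ converges in distribution, locally uniformly on $\RNp\times\RNpp$, to the strictly positive function
\[
\Psi^\nu(s,t):=\sum_i\exp(-s\,w_iv_i^{a-1})\,P_\rho(X^\nu(t)=x_i).
\]
\end{thm}

The results for random networks, \cite[Theorems 1.13 and 1.16]{Noda}, extend in the same way.

\begin{cor}\label{cor:random}
Let $G_n$ be random with law $\mathbf P_n$, the traps being sampled given $G_n$. Suppose that $(V_n,a_n^{-1}\bR_n,\rho_n,b_n^{-1}\muh_n)\xrightarrow{\mathrm d}(F,R,\rho,\mu)$ in the local Gromov-Hausdorff-vague topology, where $\mu$ is almost surely non-atomic and of full support. Suppose also that \eqref{eq:S} holds in probability and that
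\[
\lim_{r\to\infty}\liminf_{n\to\infty}\mathbf P_n\Bigl(\bR_n\bigl(\rho_n,\{x\mid\bR_n(\rho_n,x)\geq a_nr\}\bigr)>\lambda a_n\Bigr)=1,\qquad\forall\lambda>0 .
\]
Then the conditional laws of the triples in Theorem \ref{thm:aging} converge in distribution, jointly with the spaces. The same holds for Theorem \ref{thm:sub} if the measures in Assumption \ref{as:marks} converge jointly with the spaces to a measure with first marginal $\mu$.
\end{cor}

One would like the hypothesis of the symmetric case, $\As{0}$, to suffice for every $a$. The next two results show how far this is true. The \emph{surplus} $\fs_G$ is the number of edges outside a spanning tree. We call $(G_n)_{n\geq1}$ \emph{elliptic} if there is $p>0$ with $\mu_n(x,y)\geq p\,\mu_n(x)$ for all $n$ and $x\sim y$. For graphs this means bounded degree.

\begin{thm}\label{thm:compare}
Let $a>0$, and assume $\As{0}$ with limit $(F,R,\rho,\mu)$.
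\begin{enumerate}
\item If $(1+\fs_n)\fr_n/a_n\to0$, then $\As{a}$ holds with limit $(F,m^2R,\rho,\mu)$.
\item Suppose that \eqref{eq:S} holds, and that $(G_n)_{n\geq1}$ is elliptic or $\sE[\xi^a]<\infty$. Then every subsequence has a further subsequence along which $\As{a}$ holds with a limit $(F,R_a,\rho,\mu)$, where $cR\leq R_a\leq m^2R$ for some $c>0$. Moreover, $(c_n^{-1}\nu_n,\tilde\law_n)$ converges in distribution if and only if $\As{a}$ holds along the whole sequence (in the same space $M$).
\item If $\sE[\xi^a]<\infty$, then, with no further condition on the networks, $(\tilde\Phi_n)_{n\geq1}$ is tight in $C(\RNpp^2,\RNp)$. Every limit point almost surely takes values in $(0,1)$ off the diagonal.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:sharp}
Let $a>0$.
\begin{enumerate}
\item There are graphs of degree at most $4$ that satisfy $\As{0}$ and Assumption \ref{as:marks}, but have two limit metrics $R_a$ that are not proportional. In particular, $(c_n^{-1}\nu_n,\tilde\law_n)$ does not converge.
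\item If $\sE[\xi^a]=\infty$, there are graphs satisfying $\As{0}$ for which $(\tilde\law_n)_{n\geq1}$ is not tight.
\end{enumerate}
\end{prop}

For all the examples in \cite{Noda}, and for one infinitely ramified fractal, the whole sequence does converge.

\begin{thm}\label{thm:examples}
For every $a>0$, the conclusions of Theorems \ref{thm:aging} and \ref{thm:sub} hold for the following networks, which are specified in Section \ref{sec:appl}. The limit metric is $\kappa_a$ times the usual resistance metric of the limit space.
\begin{enumerate}
\item Sierpi\'nski gasket graphs, with $a_n=(5/3)^n$ and $0<\kappa_a<m^2$.
\item The uniformly elliptic random conductance model on $\ZN$, critical Galton-Watson trees and the critical Erd\H{o}s-R\'enyi graph, with the scaling of the symmetric case and $\kappa_a=m^2$.
\item Sierpi\'nski carpet graphs, with $a_n$ the averaged resistance between opposite corners.
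\end{enumerate}
\end{thm}

In these examples the asymmetry thus affects aging only through the time scale, whereas it changes both the scale and the form of sub-aging.

\begin{rem}
The condition $m<\infty$ is forced by $\As{a}$, since $R_n^\xi(x,y)\geq\xi_x^{-a}/w_n(x)$ for $x\neq y$. We do not treat $m=\infty$. Condition \eqref{eq:S} cannot be dropped from Theorem \ref{thm:aging} when $a>0$ (Remark \ref{rem:S}), and without it we only prove Theorem \ref{thm:compare}(iii). Note also that the spaces $(V_n,a_n^{-1}R_n^\xi)$ need not converge in the Gromov-Hausdorff sense. For example, if $\xi^{-a}$ has tail index in $(1,2)$, then a Galton-Watson tree of size $n$ has edges with resistance of larger order than $n^{1/2}$. So the theorems of \cite{Cro,Noda} cannot simply be applied to $G_n^\xi$.
\end{rem}

The main tool is the concavity of $R_G^\xi$ in each variable $\xi_x^{-a}$. It allows us to truncate these variables. Together with a reciprocity identity, this yields a concentration inequality that remains valid when the endpoints are deep traps, and so separates the metric from the trap measure. It also allows us to put a weak independent copy of the environment in parallel with the given one, at little cost. This controls resistances between large sets, and takes the place of Gromov-Hausdorff convergence in the proof of tightness.

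Several ideas come from earlier work. Bounding the variance of a resistance by resampling is a known method; see \cite{BR,Ros}. The coupling of deep traps follows \cite{FIN,Noda}, and reducing a trap model to finitely many deep traps appears in \cite{JLT}. Passing from resistances to resolvents is the approach of \cite{Cro}. Homogenization on finitely ramified fractals is studied in \cite{KK}, \cite[Section 6]{CHK} and \cite{CJQ}, and homogenization on carpets in \cite{CCQ,SH}. Identifying a limit on the carpet through the uniqueness theorem of \cite{BBKT} is also an established strategy; see \cite{CC}.

The paper is organized as follows. Section \ref{sec:self} contains the inequalities for random resistances, and Section \ref{sec:res} applies them to convergent networks. Section \ref{sec:det} treats deterministic traps. We prove the general results in Section \ref{sec:proof} and Theorem \ref{thm:examples} in Section \ref{sec:appl}. Standard facts on electrical networks can be found in \cite[Chapter 2]{LP}.

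\section{Self-averaging of effective resistances}\label{sec:self}

In this section $G$ is a fixed network, which we drop from the notation, and $U,W$ are disjoint non-empty sets of vertices. Along an exhaustion by finite connected subnetworks, resistances decrease to those of $G$ and are dominated by the resistance of a fixed path. We therefore assume in the proofs that $G$ is finite.

Set $\zeta_x:=\xi_x^{-a}$. For $z\in\RNpp^V$, let $R[z]$ be the effective resistance when the edge $e=\{x,y\}$ has resistance $z_xz_y/\mu(e)$, so that $R^\xi=R[\zeta]$. By Thomson's principle,
\[
R[z](U,W)=\min_I\sum_{e=\{x,y\}}\frac{z_xz_y}{\mu(e)}I_e^2 ,
\]
where $I$ runs over unit flows from $U$ to $W$. Hence $R[z]$ is homogeneous of degree two, and it is non-decreasing and concave in each coordinate. The minimizer, the unit current, is a convex combination of flows along self-avoiding paths. It thus satisfies
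\begin{equation}\label{eq:current}
|I_e|\leq1,\qquad\sum_{e\ni x}I_e^2\leq2\quad(x\in V).
\end{equation}

\subsection{Two inequalities}

\begin{lem}\label{lem:order}
For $\eps\in(0,1]$ there is $K=K_\eps\geq1$ with the following property. If $\zeta',\zeta''$ are independent copies of $\zeta:=\xi^{-a}$ and
\[
\tilde\zeta:=(1+\eps)\min\{\zeta',K\zeta'',K\},
\]
then $\sE[\varphi(\zeta)]\leq\sE[\varphi(\tilde\zeta)]$ for every non-decreasing concave $\varphi:\RNpp\to\RNp$.
\end{lem}

\begin{proof}
We may assume $a>0$. Any such $\varphi$ is a mixture, with non-negative weights, of a constant, the identity, and the functions $t\mapsto t\wedge u$. So it suffices to show that $\sE[\zeta\wedge u]\leq\sE[\tilde\zeta\wedge u]$ for all $u>0$.

The function $H(t):=\sP(\zeta\leq t)$ is regularly varying at $0$ with index $\beta=\alpha/a$. Choose $K_0>1$ with $(1+\eps)^{-\beta}+K_0^{-\beta}<1$. Then there is $u_0\in(0,1)$ such that, for all $K\geq K_0$ and $t\leq u_0$,
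\[
\sP(\tilde\zeta\leq t)\leq H(t/(1+\eps))+H(t/K_0)\leq H(t).
\]
This settles the case $u\leq u_0$. For $u\geq u_0$,
\[
\sE[\tilde\zeta\wedge u]-\sE[\zeta\wedge u]\geq\int_0^{u_0}\bigl(H(t)-H(t/(1+\eps))\bigr)\,dt-\sE[(1+\eps)\zeta'-\tilde\zeta].
\]
The integral is positive and does not depend on $K$. The last expectation tends to $0$ as $K\to\infty$, because $m<\infty$.
\end{proof}

We apply the lemma one coordinate at a time. It shows that $\sE R[\zeta]$ does not decrease when any set of the $\zeta_x$ is replaced by independent copies of $\tilde\zeta$, even if the other coordinates are held fixed.

\begin{prop}[Concentration]\label{prop:conc}
For $\eps>0$ there is $C_\eps<\infty$, depending only on $\eps$ and the law of $\zeta$, such that
\[
\sE\bigl|R^\xi(U,W)-\bR(U,W)\bigr|\leq\eps\bR(U,W)+C_\eps\fr .
\]
The same bound holds, with $\bR$ unchanged, if the depths at one or two given vertices are frozen at arbitrary values in $[1,\infty)$.
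\end{prop}

\begin{proof}
We omit $(U,W)$ and assume $\eps\leq1$. Let $K=K_\eps$ and $\hat R:=R[\zeta\wedge K]$. Write $r_e\leq K^2\fr$ for the corresponding edge resistances and $I$ for the unit current. Resample $\zeta_x$, and mark the new quantities with a prime. The function $r_eI_e$ is the gradient of a potential that equals $\hat R$ on $U$ and $0$ on $W$, and $I'$ is a unit flow. Hence $\hat R=\sum_er_eI_eI'_e$, and likewise $\hat R'=\sum_er'_eI_eI'_e$. Subtracting,
\[
\hat R-\hat R'=\sum_{e\ni x}(r_e-r_e')I_eI_e' .
\]
If $\hat R>\hat R'$, then $0\leq r_e-r_e'\leq r_e$ for all $e$. By the Cauchy-Schwarz inequality and \eqref{eq:current} for $I'$,
\[
(\hat R-\hat R')_+^2\leq2K^2\fr\sum_{e\ni x}r_eI_e^2 .
\]
Summing over $x$, the Efron-Stein inequality gives $\operatorname{Var}\hat R\leq4K^2\fr\,\sE\hat R$. Since $\sE\hat R\leq\bR$, we get $\sE|\hat R-\sE\hat R|\leq\eps\bR+K^2\fr/\eps$. By Lemma \ref{lem:order}, $\bR\leq(1+\eps)^2\sE\hat R$, and so $0\leq\bR-\sE\hat R\leq3\eps\bR$.

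Now let $\zeta^*$ be $\zeta$ with at most two coordinates frozen. By Thomson's principle and \eqref{eq:current}, $|R[\zeta^*\wedge K]-\hat R|\leq4K^2\fr$. Lemma \ref{lem:order}, applied to the other coordinates, gives
\[
\sE\bigl|R[\zeta^*]-R[\zeta^*\wedge K]\bigr|\leq3\eps\,\sE R[\zeta^*\wedge K]\leq3\eps(\bR+4K^2\fr).
\]
Adding the four estimates and renaming $\eps$ completes the proof.
\end{proof}

The second inequality says that a set can be replaced by a net in the averaged metric. This is so even though some vertices may be far from the net in the metric $R^\xi$.

\begin{prop}[Nets]\label{prop:net}
Let $U$ be finite and $\emptyset\neq A\subseteq U$. Suppose that every $x\in U$ is within $\bR$-distance $\eta$ of a point $y(x)\in A$. Then, for $\eps\in(0,1]$,
\[
\bR(A,W)^{1/2}\leq(1+\eps)\bR(U,W)^{1/2}+2K_\eps\,\eta^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\zeta',\zeta''$ be independent copies of the environment, and define $\tilde\zeta$ at each vertex as in Lemma \ref{lem:order}. Let $I'$ be the unit current from $W$ to $U$ for $\zeta'$. It deposits an amount $\omega(x)\geq0$ at $x\in U$, and $\sum_x\omega(x)=1$. Let $I''_x$ be the unit current from $x$ to $y(x)$ for $\zeta''$, taken to be zero if $y(x)=x$. Then $I'+\sum_x\omega(x)I''_x$ is a unit flow from $W$ to $A$. Since $\tilde\zeta\leq(1+\eps)\zeta'$ and $\tilde\zeta\leq2K_\eps\zeta''$, the triangle inequality and convexity of the energy give
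\[
R[\tilde\zeta](A,W)^{1/2}\leq(1+\eps)R[\zeta'](U,W)^{1/2}+2K_\eps\Bigl(\sum_x\omega(x)R[\zeta''](x,y(x))\Bigr)^{1/2}.
\]
As $\omega$ is independent of $\zeta''$, the last sum has expectation at most $\eta$. Now take $L^2(\sP)$-norms and use $\bR(A,W)\leq\sE R[\tilde\zeta](A,W)$.
\end{proof}

\subsection{Lower bounds for the averaged resistance}

\begin{lem}\label{lem:lower}
Suppose that $\sE[\xi^a]<\infty$, or that $\mu(x,y)\geq p\,\mu(x)$ for all $x\sim y$. Then $\bR(x,W)\geq cR(x,W)$ for $x\notin W$, where $c>0$ depends only on the law of $\zeta$ and, in the second case, on $p$.
\end{lem}

\begin{proof}
Using the equilibrium potential of $G$ as a test function, we obtain
\begin{equation}\label{eq:inverse}
\sE[R^\xi(U,W)^{-1}]\leq\sE[\xi^a]^2R(U,W)^{-1}.
\end{equation}
The first case follows by Jensen's inequality.

In the second case, degrees are at most $1/p$. Let $f:V\to[0,1]$ satisfy $f(x)=0$, $f|_W=1$ and $\form(f)=R(x,W)^{-1}$. Call an edge \emph{heavy} if $\xi^a>L$ at one of its endpoints, and put $q:=\sP(\xi^a>L)$. Let $g(y)$ be the maximum of $f$ over $y$ and the vertices joined to $y$ by heavy edges. Then $g$ is constant across heavy edges, so $\form_{G^\xi}(g)\leq L^2\form(g)$. Moreover,
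\[
(g(y)-f(y))^2\leq\sum_\gamma1_{\{\gamma\text{ is heavy}\}}\,|\gamma|\sum_{e\in\gamma}|\nabla f(e)|^2,
\]
where $\gamma$ runs over self-avoiding paths from $y$.

A path with $k$ edges contains $\lceil k/2\rceil$ disjoint edges, so it is heavy with probability at most $(2q)^{k/2}$ when $q\leq1/2$. Each of its edges satisfies $\mu(e)\geq p^k\mu(y)$. A given edge lies on at most $2kp^{-k}$ oriented paths of length $k$. Hence, for large $L$,
\[
\sE\,\form(g-f)\leq2\,\sE\sum_y\mu(y)(g(y)-f(y))^2\leq4\sum_{k\geq1}k^2p^{-2k}(2q)^{k/2}\,\form(f)\leq\form(f),
\]
and so $\sE\,\form_{G^\xi}(g)\leq4L^2\form(f)$. For large $L$, with probability at least $1/2$ no heavy edge contains $x$. On this event $g(x)=0$ and $g|_W=1$, so that $R^\xi(x,W)\form_{G^\xi}(g)\geq1$. The Cauchy-Schwarz inequality yields $1/4\leq\bR(x,W)\cdot4L^2\form(f)$.
\end{proof}

\begin{lem}\label{lem:surplus}
For $\eps\in(0,1)$ there is $C_\eps<\infty$, depending only on $\eps$ and the law of $\zeta$, such that $\bR(x,y)\geq(1-\eps)m^2R(x,y)-C_\eps(1+\fs)\fr$ for all $x\neq y$.
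\end{lem}

\begin{proof}
Successively deleting vertices of degree one other than $x,y$ changes neither resistance. Cut the remaining graph at $x$, $y$ and the vertices of degree at least three. If there are $j$ cut points and $k$ resulting paths, then $k=j-1+\fs$ and $2k\geq3(j-2)+2$. Hence $k\leq3\fs+1$.

Let $l_\gamma$ and $Z_\gamma$ be the sums of the edge resistances along such a path $\gamma$ in $G$ and in $G^\xi$. Choose $K$ with $\sE[\zeta\wedge K]^2\geq(1-\eps/2)m^2$. Replacing $\zeta$ by $\zeta\wedge K$ gives a variable below $Z_\gamma$ with mean at least $(1-\eps/2)m^2l_\gamma$ and variance at most $3K^4\fr\,l_\gamma$. Using $(u-b)_+\leq u^2/(4b)$, we see that $D_\gamma:=((1-\eps)m^2l_\gamma-Z_\gamma)_+$ has mean at most $3K^4\fr/(2\eps m^2)$. The unit current of $G^\xi$ has a constant strength $I_\gamma\leq1$ along $\gamma$. Therefore,
\[
R^\xi(x,y)=\sum_\gamma Z_\gamma I_\gamma^2\geq(1-\eps)m^2\sum_\gamma l_\gamma I_\gamma^2-\sum_\gamma D_\gamma\geq(1-\eps)m^2R(x,y)-\sum_\gamma D_\gamma .\qedhere
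\]
\end{proof}

\section{Resistance forms and convergence of resistances}\label{sec:res}

We recall some facts from \cite[Chapter 2]{Kig01} and \cite{Kig12}; see also \cite[Section 4]{Noda}. A metric $R$ on $F$ is a \emph{resistance metric} if its restriction to each finite set $A$ is the effective resistance of a network on $A$. It corresponds to a resistance form $(\form,\cF)$, which is a Hilbert space modulo constants and satisfies
\begin{equation}\label{eq:RF}
|f(x)-f(y)|^2\leq R(x,y)\form(f),\qquad\form(f\wedge g)+\form(f\vee g)\leq\form(f)+\form(g).
\end{equation}
The \emph{trace} $\form|_A(\phi):=\min\{\form(f)\mid f|_A=\phi\}$ is the form of the network on $A$. Resistances between sets are defined as for networks. The space is \emph{recurrent} if it is boundedly compact and the resistance from a point to the complement of a ball tends to infinity with the radius.

If $F$ is separable, weak compactness and \eqref{eq:RF} show that
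\begin{equation}\label{eq:finite}
R(U,W)=\inf\{R(A,A')\mid A\subseteq U,\ A'\subseteq W\text{ finite}\}.
\end{equation}
If $U,W$ are disjoint and compact, then $R(U,W)>0$. Indeed, for $x\in U$ and $y\in W$ some function in $\cF$ equals $1$ near $x$ and $0$ near $y$, and one takes finitely many minima and maxima of such functions.

\begin{lem}\label{lem:finite}
If resistance metrics $R^{(n)}$ on a finite set $A$ converge to a metric $R$, then $R$ is a resistance metric and the corresponding forms converge.
\end{lem}

\begin{proof}
Fix $o\in A$. The Laplacian matrix restricted to $A\setminus\{o\}$ is the inverse of the matrix with entries $\frac12(R^{(n)}(o,x)+R^{(n)}(o,y)-R^{(n)}(x,y))$. It stays bounded, since the conductance between $x$ and $y$ is at most $R^{(n)}(x,y)^{-1}$. So the corresponding matrix for $R$ is invertible, and the Laplacians converge to its inverse. The limiting conductances define a connected network with resistance metric $R$.
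\end{proof}

\emph{In the rest of this section and in Sections \ref{sec:traps}--\ref{sec:proofcompare}, we multiply the conductances of $G_n$ by $a_n$.} Thus $R_n$, $R_n^\xi$, $\bR_n$ and $\fr_n$ denote the scaled quantities, and $\tilde X_n$ is the chain on $G_n^\xi$ with speed measure $c_n^{-1}\nu_n$. The marks $w_n(x)$ are not rescaled. Note that every point of $F$ is the limit of a sequence $x_n\in V_n$, because $\mu$ has support $F$.

\begin{lem}\label{lem:sets}
Assume $\As{a}$\textup{(i)} and \eqref{eq:S}. Then $R$ is a resistance metric. If $U_n,W_n\subseteq V_n$ converge in the Hausdorff metric to disjoint non-empty compact sets $U,W$, then $R_n^\xi(U_n,W_n)\to R(U,W)$ in $L^1$.
\end{lem}

\begin{proof}
If $x_n\to x$ and $y_n\to y$, then $R_n^\xi(x_n,y_n)\to R(x,y)$ in $L^1$ by Proposition \ref{prop:conc}. By Lemma \ref{lem:finite}, $R$ is a resistance metric. Take finite non-empty sets $A\subseteq U$ and $A'\subseteq W$, and approximate them point by point with $A_n\subseteq U_n$ and $A_n'\subseteq W_n$. Lemma \ref{lem:finite} gives $R_n^\xi(A_n,A_n')\to R(A,A')$ in probability. By Proposition \ref{prop:conc},
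\begin{equation}\label{eq:finiteconv}
\bR_n(A_n,A_n')\to R(A,A').
\end{equation}
With \eqref{eq:finite}, this yields $\limsup_n\bR_n(U_n,W_n)\leq R(U,W)$. Now let $A,A'$ be $\eta$-dense in $U,W$ with respect to $R$. Applying Proposition \ref{prop:net} twice, we obtain
\[
R(U,W)^{1/2}\leq R(A,A')^{1/2}\leq(1+\eps)^2\liminf_n\bR_n(U_n,W_n)^{1/2}+6K_\eps\eta^{1/2}.
\]
Letting $\eta\to0$ and then $\eps\to0$ shows that $\bR_n(U_n,W_n)\to R(U,W)$. Proposition \ref{prop:conc} completes the proof.
\end{proof}

\begin{lem}\label{lem:rec}
Assume $\As{a}$ and \eqref{eq:S}. Then $R$ and $d$ define the same topology and the same bounded sets on $F$, and $(F,R)$ is recurrent. For each $r$, the maximal $d$-length of an edge of $G_n$ with an endpoint in $B_r$ tends to $0$.
\end{lem}

\begin{proof}
By \eqref{eq:finite} and \eqref{eq:finiteconv}, $R(\rho,F\setminus B_{r+1})\geq\liminf_n\bR_n(\rho_n,V_n\setminus B_r)$, which tends to infinity with $r$. Hence the identity $(F,d)\to(F,R)$ is continuous and proper, and the first assertions follow.

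Let $x_n\in B_r$ and $y_n\sim x_n$. Then $\bR_n(x_n,y_n)\leq m^2\fr_n\to0$. So $\bR_n(\rho_n,y_n)$ is bounded, and by $\As{a}$(ii) the sequence $(y_n)$ is bounded in $M$. Any limit point $(x,y)$ of $(x_n,y_n)$ satisfies $R(x,y)=0$. Thus $d(x_n,y_n)\to0$.
\end{proof}

\section{Aging and sub-aging for deterministic traps}\label{sec:det}

In this section the environment is deterministic. We show that the two-point functions converge as soon as the resistances between the deep traps do.

\subsection{Resolvents and crossings}

Consider either an electrical network or a recurrent resistance metric space, with resistance $R$, root $\rho$ and a Radon measure $\nu$ of full support. Set $\form_\lambda(f):=\form(f)+\lambda\int f^2d\nu$. Let $\cD$ be the $\form_1$-closure of the compactly supported functions of finite energy. Then $(\form,\cD)$ is a regular Dirichlet form, and its process $X$ has a continuous symmetric transition density $p_t$. For a network, $X$ is the minimal chain. (See \cite[Theorems 9.4 and 10.4]{Kig12} and \cite[Sections 1 and 4]{Noda}.)

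Let $g_\lambda$ be the reproducing kernel of $(\cD,\form_\lambda)$. If $y$ is an atom of $\nu$, then
\begin{equation}\label{eq:laplace}
\nu(\{y\})\,g_\lambda(x,y)=\int_0^\infty e^{-\lambda t}P_x(X(t)=y)\,dt .
\end{equation}
For finite sets $A,Z$ and $\phi\in\RN^A$, put
\begin{align*}
Q_\lambda^A(\phi)&:=\min\{\form_\lambda(f)\mid f\in\cD,\ f|_A=\phi\},\\
Q_\lambda^{A,Z}(\phi)&:=\min\Bigl\{\form(f)+\lambda\sum_{z\in Z}\nu(\{z\})f(z)^2\Bigm|f\in\cF,\ f|_A=\phi\Bigr\}.
\end{align*}
The matrix of $Q_\lambda^A$ is the inverse of $g_\lambda|_{A\times A}$. The form $Q_\lambda^{A,Z}$ depends only on $\form|_{A\cup Z}$ and $\nu|_Z$. For $x,y\in A$,
\begin{equation}\label{eq:gR}
g_\lambda(x,x)-2g_\lambda(x,y)+g_\lambda(y,y)=\sup_{\phi\neq0}\frac{(\phi(x)-\phi(y))^2}{Q_\lambda^A(\phi)}\leq R(x,y).
\end{equation}

\begin{lem}\label{lem:Q}
Let $|\phi|\leq1$, and let $B\ni\rho$ be relatively compact with $R(\rho,B^c)>4R(\rho,x)$ whenever $\phi(x)\neq0$. Then
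\[
0\leq Q_\lambda^A(\phi)-Q_\lambda^{A,Z}(\phi)\leq8R(\rho,B^c)^{-1}+\lambda\nu(B\setminus Z).
\]
\end{lem}

\begin{proof}
The first inequality is clear. Let $f$ be a minimizer for $Q_\lambda^{A,Z}(\phi)$ with $|f|\leq1$. Let $\chi\geq0$ satisfy $\chi(\rho)=1$, $\chi|_{B^c}=0$ and $\form(\chi)=R(\rho,B^c)^{-1}$. By \eqref{eq:RF}, $\chi(x)\geq1/2$ whenever $\phi(x)\neq0$. So $h:=(f\wedge2\chi)\vee(-2\chi)$ lies in $\cD$ and equals $\phi$ on $A$. It satisfies $|h|\leq|f|1_B$ and $\form(h)\leq\form(f)+8\form(\chi)$, which gives the second inequality.
\end{proof}

\begin{lem}\label{lem:unique}
Suppose that the space is recurrent. For each atom $x$ there is $t>0$ with $P_\rho(X(t)=x)>0$. The measure $\nu$ and the law of $X$ under $P_\rho$ determine $R$ on the atoms.
\end{lem}

\begin{proof}
Lemma \ref{lem:Q} with $Z=\emptyset$ shows that $Q_\lambda^A\downarrow\form|_A$ as $\lambda\downarrow0$. Hence the left-hand side of \eqref{eq:gR} tends to $R(x,y)$, and $g_\lambda(x,x)\geq Q_\lambda^A(1)^{-1}\to\infty$. By \eqref{eq:gR}, $g_\lambda(\rho,x)>0$ for small $\lambda$, and the first claim follows from \eqref{eq:laplace}. By the Markov property, the law under $P_\rho$ then determines the transition probabilities between atoms. These determine $g_\lambda$, and hence $R$, on the atoms.
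\end{proof}

Now let the space be a network with conductances $\mu(x,y)$, and write $\sigma_W:=\inf\{t\geq0\mid X(t)\in W\}$. For disjoint $U,W$ with $U$ finite, and $\theta\in(0,\infty]$, set
\[
\fc(U,W,\theta):=\sum_{x\in U}\sum_{y\notin U}\mu(x,y)\,P_y(\sigma_W<\sigma_U,\ \sigma_W\leq\theta).
\]

\begin{lem}\label{lem:cross}
The $P_\rho$-probability that $X(s)\in U$ and $X(t)\in W$ for some $s<t\leq T\wedge(s+\theta)$ is at most $e^Tg_1(\rho,\rho)\,\fc(U,W,\theta)$. In particular, for finite $B\ni\rho$,
\begin{equation}\label{eq:exit}
P_\rho(\sigma_{B^c}\leq T)\leq e^Tg_1(\rho,\rho)\,R(\rho,B^c)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The expected number of jumps from $x$ to $y$ during $[0,T]$ is
\[
\mu(x,y)\int_0^Tp_t(\rho,x)\,dt\leq\mu(x,y)e^Tg_1(\rho,x)\leq\mu(x,y)e^Tg_1(\rho,\rho).
\]
On the event in question, some jump out of $U$ is followed by a visit to $W$ within time $\theta$ and before any return to $U$. The strong Markov property gives the first claim. The second follows from $\fc(\{\rho\},B^c,\infty)=R(\rho,B^c)^{-1}$.
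\end{proof}

\subsection{Convergence of the two-point functions}

For each $n$, take a network with resistance $R^{(n)}$, a measure $\nu^{(n)}$ of full support and the associated chain $X^{(n)}$. Take also vertices $x_0^n,x_1^n,\dots$, where $x_0^n$ is the root, and finite sets $B_{n,r}$. Put $Z_{n,k}:=\{x_1^n,\dots,x_k^n\}$ and $P^n_{ij}(t):=P_{x_i^n}(X^{(n)}(t)=x_j^n)$. We assume the following.
\begin{enumerate}[label=(D\arabic*)]
\item $R^{(n)}(x_i^n,x_j^n)\to R_{ij}\in(0,\infty)$ for $i\neq j$, and $\nu^{(n)}(\{x_j^n\})\to v_j\in(0,\infty)$ for $j\geq1$.
\item $\lim_r\liminf_nR^{(n)}(x_0^n,B_{n,r}^c)=\infty$.
\item $\lim_k\limsup_n\nu^{(n)}(B_{n,r}\setminus Z_{n,k})=0$ for every $r$.
\end{enumerate}

\begin{prop}\label{prop:det}
Under \textup{(D1)--(D3)}, the following statements hold.
\begin{enumerate}
\item The sequence $g_1^{(n)}(x_0^n,x_0^n)$ is bounded. For $i\geq0$ and $j\geq1$, $P^n_{ij}$ converges locally uniformly on $\RNpp$ to a function $P_{ij}$, and $\sum_jP_{0j}=1$.
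\item Suppose that $(F,R)$ is a recurrent resistance metric space with points $(x_i)_{i\geq0}$ such that $R(x_i,x_j)=R_{ij}$, and that $\nu=\sum_{j\geq1}v_j\delta_{x_j}$ is Radon with full support. Then $P_{ij}(t)=P_{x_i}(X^\nu(t)=x_j)$.
\item The aging functions of $X^{(n)}$ converge locally uniformly on $\RNpp^2$ to $\sum_jP_{0j}(s\wedge t)P_{jj}(|t-s|)$, where $P_{jj}(0):=1$. The limit lies in $(0,1)$ if $s\neq t$.
\item If $u_n\geq0$ are functions on the vertices with $u_n(x_j^n)\to u^{(j)}<\infty$, then, locally uniformly in $(s,t)\in\RNp\times\RNpp$,
\[
\sum_xP_{x_0^n}(X^{(n)}(t)=x)e^{-su_n(x)}\to\sum_jP_{0j}(t)e^{-su^{(j)}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i). Fix $l\geq1$ and identify $A_n:=\{x_0^n,\dots,x_l^n\}$ with $\{0,\dots,l\}$. For $k\geq l$, Lemma \ref{lem:finite} shows that $Q_\lambda^{A_n,Z_{n,k}}$ converges to a positive definite form $Q_{\lambda,k}$, which increases with $k$. By Lemma \ref{lem:Q}, (D2) and (D3), the form $\sup_kQ_{\lambda,k}$ is finite and is the limit of $Q_\lambda^{A_n}$. Inverting the matrices, we see that $g_\lambda^{(n)}(x_i^n,x_j^n)$ converges to some $g_\lambda(i,j)$ for all $i,j\geq0$.

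The spectral theorem gives, for any network,
\[
p_t(x,x)\leq\frac{g_1(x,x)}{1-e^{-t}},\qquad|\partial_tp_t(x,y)|\leq t^{-1}\sqrt{p_{t/2}(x,x)\,p_{t/2}(y,y)}.
\]
So the functions $P^n_{ij}$ are equicontinuous on compact subsets of $\RNpp$. They are bounded by $1$, and their Laplace transforms converge by \eqref{eq:laplace}. Hence they converge locally uniformly. By \eqref{eq:exit} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:rest}
1-\sum_{j=1}^kP^n_{0j}(t)\leq\frac{e^tg^{(n)}_1(x_0^n,x_0^n)}{R^{(n)}(x_0^n,B_{n,r}^c)}+\sqrt{p^{(n)}_{2t}(x_0^n,x_0^n)\,\nu^{(n)}(B_{n,r}\setminus Z_{n,k})}.
\end{equation}
As $n\to\infty$, $k\to\infty$ and $r\to\infty$ in this order, the right-hand side tends to $0$ locally uniformly in $t>0$. Thus $\sum_jP_{0j}=1$.

(ii). Lemma \ref{lem:Q} on $(F,R,\nu)$ shows that $\sup_kQ_{\lambda,k}=Q_\lambda^{\{x_0,\dots,x_l\}}$. The claim follows from \eqref{eq:laplace} and the continuity of the transition density.

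(iii). Fix $j\geq1$, and then $r$ with $\liminf_nR^{(n)}(x_0^n,B_{n,r}^c)>4R_{0j}$. For $k\geq j$, apply Lemma \ref{lem:Q} with $A=Z=Z_{n,k}$ and $\phi$ the indicator of $x_j^n$. This gives
\[
g_\lambda(j,j)^{-1}\leq C_k+\lambda v_j+\lambda\limsup_n\nu^{(n)}(B_{n,r}\setminus Z_{n,k}),
\]
where $C_k$ does not depend on $\lambda$. Letting $\lambda\to\infty$ and then $k\to\infty$, we get $\lambda v_jg_\lambda(j,j)\to1$. The functions $P^n_{jj}$ and $P_{jj}$ are completely monotone. Hence $P_{jj}(0+)=1$, $P_{jj}>0$, and by monotonicity $P^n_{jj}\to P_{jj}$ locally uniformly on $\RNp$.

If $P_{jj}(t)=1$ for some $t>0$, then $P_{jj}\equiv1$. In that case $g_\lambda(j,j)=(\lambda v_j)^{-1}$ and $g_\lambda(j,j+1)=0$, which contradicts \eqref{eq:gR} for small $\lambda$. Thus $0<P_{jj}(t)<1$ for $t>0$. For $s\leq t$, the aging function of $X^{(n)}$ equals $\sum_xP_{x_0^n}(X^{(n)}(s)=x)P_x(X^{(n)}(t-s)=x)$. The terms with $x\in Z_{n,k}$ converge locally uniformly, and \eqref{eq:rest} controls the others.

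(iv). This follows from (i) and \eqref{eq:rest} in the same way.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Deep traps}\label{sec:traps}

Assume $\As{a}$, \eqref{eq:S} and Assumption \ref{as:marks}. For Theorem \ref{thm:aging} alone, one deletes the marks $w_n(x)$ everywhere below. Set $\dot\pi_n:=\sum_{x\in V_n}\delta_{(x,w_n(x),\xi_x/c_n)}$. By regular variation and Karamata's theorem,
\begin{equation}\label{eq:tail}
b_n\sP(\xi>uc_n)\to u^{-\alpha},\qquad b_nc_n^{-1}\sE[\xi1_{\{\xi\leq uc_n\}}]\to\frac{\alpha u^{1-\alpha}}{1-\alpha}\qquad(u>0).
\end{equation}

\begin{lem}\label{lem:poisson}
It holds that $(\dot\pi_n,c_n^{-1}\nu_n)\xrightarrow{\mathrm d}(\dot\pi,\nu)$ in the vague topologies on $M\times[0,\infty]\times(0,\infty]$ and on $M$.
\end{lem}

\begin{proof}
Since the first marginals converge to that of $\dot\mu$, the convergence in Assumption \ref{as:marks} holds on $M\times[0,\infty]$. As $w_n(x)$ is independent of $\xi_x$, \eqref{eq:tail} shows that the intensity of $\dot\pi_n$ converges to that of $\dot\pi$.

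The $k$-th factorial moment of $\dot\pi_n$, tested against compactly supported continuous functions, is a sum over $k$-tuples of distinct vertices in some $B_r$. Each term is $O(b_n^{-k})$, and it factorizes if the vertices are at mutual graph distance at least $3$. By Lemma \ref{lem:rec}, any other tuple contains two vertices at $d$-distance $o(1)$. There are $o(b_n^k)$ such tuples, because $\mu$ is non-atomic. So all moments converge to the Poisson moments, and $\dot\pi_n\xrightarrow{\mathrm d}\dot\pi$.

For $f\in C_c(M)$, we have $c_n^{-1}\int f\,d\nu_n=\int f(x)v\,\dot\pi_n(dx\,dw\,dv)$. The part with $v>u$ is a functional of $\dot\pi_n$ that is almost surely continuous at $\dot\pi$. By \eqref{eq:tail}, the rest has $L^1$-norm $O(u^{1-\alpha})$ in the limit. This gives the joint convergence.
\end{proof}

By the Skorohod representation theorem, we may assume that this convergence is almost sure. The measure $\nu_n$ determines all the depths, so the whole environments are thereby coupled. In particular, $c_n^{-1}\nu_n\to\nu$ in the vague-and-point-process topology. Enumerate the atoms $(x_i,w_i,v_i)_{i\geq1}$ of $\dot\pi$, and let $(x_i^n,w_i^n,v_i^n)$ be an atom of $\dot\pi_n$ nearest to the $i$-th one. Put $x_0:=\rho$ and $x_0^n:=\rho_n$. Almost surely, the points $(x_i)_{i\geq0}$ are distinct, $(x_i^n,w_i^n,v_i^n)\to(x_i,w_i,v_i)$ for $i\geq1$, and
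\begin{equation}\label{eq:shallow}
\limsup_nc_n^{-1}\nu_n(B_r\setminus\{x_1^n,\dots,x_k^n\})\leq\nu(B_{r+1}\setminus\{x_1,\dots,x_k\})\xrightarrow[k\to\infty]{}0 .
\end{equation}
The conductances at $x_i^n$ are of order $c_n^a$ times the usual ones, but the metric does not feel this.

\begin{lem}\label{lem:deep}
For $i,j\geq0$ and any deterministic sequence $V_n\ni y_n\to y$, we have $R_n^\xi(x_i^n,x_j^n)\to R(x_i,x_j)$ and $R_n^\xi(x_i^n,y_n)\to R(x_i,y)$ in probability.
\end{lem}

\begin{proof}
Fix $r,u>0$ and let $D_n:=\{x\in V_n\cap B_r\mid\xi_x>uc_n\}\cup\{\rho_n,y_n\}$. By \eqref{eq:tail}, $\sE[(\#D_n)^2]$ is bounded. The metrics $\bR_n$ are uniformly bounded on bounded sets. For each pair $x,x'$, condition on the depths of those of $x,x'$ that are not in $\{\rho_n,y_n\}$. Once $uc_n\geq1$, the second part of Proposition \ref{prop:conc} gives
\[
\sE\sum_{x,x'\in D_n}|R_n^\xi(x,x')-\bR_n(x,x')|\leq C(\eps+C_\eps\fr_n)
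\]
for every $\eps>0$. So the left-hand side tends to $0$. If $r$ is large and $u$ is small, then $x_i^n,x_j^n\in D_n$ with probability close to $1$ for large $n$. The claim now follows from $\As{a}$(i).
\end{proof}

For large $r$, Proposition \ref{prop:conc} and $\As{a}$(ii) show that the ratio of $R_n^\xi(\rho_n,V_n\setminus B_r)$ to its mean tends to $1$ in probability (both are infinite if $V_n\subseteq B_r$). We will prove convergence in probability on the coupling space, and so we may pass to subsequences. By a diagonal argument, Lemma \ref{lem:deep} and \eqref{eq:shallow}, we may therefore assume that
\begin{equation}\label{eq:D}
\text{(D1)--(D3) hold almost surely for }(G_n^\xi,c_n^{-1}\nu_n),\text{ with }B_{n,r}=V_n\cap B_r\text{ and }R_{ij}=R(x_i,x_j).
\end{equation}

\subsection{Proof of Theorems \ref{thm:aging} and \ref{thm:sub}}

Proposition \ref{prop:det} controls the chain at fixed times. The next lemma excludes fast excursions in between. The point is that a path crossing an annulus is very likely to meet a fixed finite net inside it.

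\begin{lem}\label{lem:tight}
Let $T,\delta>0$ and $\theta_n\to0$. Let $\Omega_n$ be the event that $\tilde X_n$ explodes by time $T$, or that $d(\tilde X_n(s),\tilde X_n(t))>5\delta$ for some $s<t\leq T\wedge(s+\theta_n)$. Then $P_{\rho_n}(\Omega_n)\to0$ in probability.
\end{lem}

\begin{proof}
By \eqref{eq:D}, \eqref{eq:exit} and Proposition \ref{prop:det}(i), we may restrict to paths that stay in some $B_r$ up to time $T$. Cover $B_r$ by finitely many balls of radius $\delta$, and let $z$ be one of the centers. Let $U_n$, $S_n$ and $W_n$ consist of the vertices whose distance from $z$ lies in $[0,\delta]$, $[2\delta,3\delta]$ and $[4\delta,5\delta]$, respectively. By Lemma \ref{lem:rec}, for large $n$ every path from $U_n$ to distance at least $4\delta$ from $z$ meets $S_n$ and then $W_n$. By Lemma \ref{lem:cross}, it is enough to prove that $\fc_n:=\fc(U_n,W_n,\theta_n)$, computed for $\tilde X_n$, tends to $0$ in probability. Passing to a subsequence, we may assume that the three sets are non-empty and converge in the Hausdorff metric to disjoint compact sets $U,S,W\subseteq F$.

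Write $C_n:=1/R_n^\xi$. For $\emptyset\neq Z\subseteq S_n$, short each of $U_n,W_n,Z$ to a point and take the trace of $G_n^\xi$ on these three points. Let $\gamma_Z$ be the resulting conductance between $U_n$ and $W_n$. Then
\begin{align*}
\gamma_Z&=\sum_{x\in U_n}\sum_{y\notin U_n}\mu_n^\xi(x,y)P_y(\sigma_{W_n}<\sigma_{U_n\cup Z}),\\
2\gamma_Z&=C_n(U_n,W_n\cup Z)+C_n(W_n,U_n\cup Z)-C_n(Z,U_n\cup W_n).
\end{align*}
We have $\gamma_{S_n}=0$, and the first two terms in the last line increase with $Z$. Hence
\[
2\gamma_Z\leq C_n(S_n,U_n\cup W_n)-C_n(Z,U_n\cup W_n).
\]
The conductance between $U_n$ and $Z$ in the same trace is at most $C_n(S_n,U_n\cup W_n)$. Splitting according to whether $Z$ is hit before $W_n$, we obtain
\begin{equation}\label{eq:split}
\fc_n\leq\gamma_Z+C_n(S_n,U_n\cup W_n)\max_{y\in Z}P_y(\sigma_{W_n}\leq\theta_n).
\end{equation}
Take a finite set $A\subseteq S$, and let $Z=A_n$ approximate it point by point. By Lemma \ref{lem:sets}, the upper bound for $2\gamma_{A_n}$ converges in probability to $R(S,U\cup W)^{-1}-R(A,U\cup W)^{-1}$. By \eqref{eq:finite}, this is arbitrarily small for a suitable $A$.

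It remains to show that $P_{y_n}(\sigma_{W_n}\leq\theta_n)\to0$ in probability if $S_n\ni y_n\to y$. For $i\geq1$, we work on the event that $d(x_i,y)<\delta$ and $R(y,x_i)<R(y,W)$. Started at $y_n$, the chain hits $W_n$ before $x_i^n$ with probability at most $R_n^\xi(y_n,x_i^n)/R_n^\xi(y_n,W_n)$. Started at $x_i^n$, the time it spends there before $\sigma_{W_n}$ is exponential with mean $v_i^nR_n^\xi(x_i^n,W_n)$. Thus
\[
P_{y_n}(\sigma_{W_n}\leq\theta_n)\leq\frac{R_n^\xi(y_n,x_i^n)}{R_n^\xi(y_n,W_n)}+\frac{\theta_n}{v_i^nR_n^\xi(x_i^n,W_n)}.
\]
Here $R_n^\xi(x_i^n,W_n)\geq R_n^\xi(y_n,W_n)-R_n^\xi(y_n,x_i^n)$. By Lemmas \ref{lem:sets} and \ref{lem:deep}, the right-hand side converges in probability, on the above event, to $R(y,x_i)/R(y,W)$. Since the $x_i$ are dense, the claim follows, and \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:aging} and \ref{thm:sub}]
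By Lemmas \ref{lem:sets} and \ref{lem:rec}, $(F,R)$ is a recurrent resistance metric space. By \eqref{eq:D} and Proposition \ref{prop:det}(ii), (iii), we have $\tilde\Phi_n\to\Phi^\nu$ almost surely, and $0<\Phi^\nu<1$ off the diagonal. Part (iv), with $u_n(x)=w_n(x)(\xi_x/c_n)^{a-1}$, and \eqref{eq:Psi} give $\tilde\Psi_n\to\Psi^\nu$. The limit is positive since $\sum_jP_{0j}=1$.

Fix $0<t_1<\dots<t_l$. By the Markov property, the probability that $\tilde X_n$ is at $x^n_{j_1},\dots,x^n_{j_l}$ at these times converges to the probability that $X^\nu$ is at $x_{j_1},\dots,x_{j_l}$. The limits sum to $1$, so the finite-dimensional distributions converge almost surely.

For a path $\omega$, put $\Pi_\theta\omega(t):=\omega(\theta\lfloor t/\theta\rfloor)$. We have shown that $\tilde\law_n\circ\Pi_\theta^{-1}\to\law^\nu\circ\Pi_\theta^{-1}$. By Lemma \ref{lem:tight}, the Prohorov distance between $\tilde\law_n$ and $\tilde\law_n\circ\Pi_\theta^{-1}$ tends to $0$ in probability as $n\to\infty$ and then $\theta\to0$. Also, $\Pi_\theta\omega\to\omega$ in the $J_1$ topology for every c\`adl\`ag $\omega$. Hence $\tilde\law_n\to\law^\nu$ in probability. By Lemma \ref{lem:tight}, the largest jump of $\tilde X_n$ on $[0,T]$ tends to $0$, and so the limit is continuous.
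\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Let $\lambda_{n,r}\in[0,\infty]$ be the scaled averaged resistance from the root to the complement of the ball of radius $r\in\mathbb N$. Every subsequence has a further subsequence along which the spaces (with their marked measures, if assumed), $\fr_n$ and $(\lambda_{n,r})_r$ converge jointly in distribution. The limit $(\lambda_r)_r$ is non-decreasing, and by assumption it tends to infinity almost surely. By the Skorohod representation and transfer theorems, we can realize the $G_n$ so that this convergence is almost sure. Then almost every realization satisfies $\As{a}$ and \eqref{eq:S}, and Theorems \ref{thm:aging} and \ref{thm:sub} apply to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}\label{sec:proofcompare}

\begin{proof}[Proof of (i)]
By \eqref{eq:upper} and Lemma \ref{lem:surplus}, $\As{a}$(i) holds with the metric $m^2R$. Lemma \ref{lem:rec} with $a=0$ shows that $R(\rho,F\setminus B_r)\to\infty$. It also shows that, for large $n$, every path leaving $B_r$ first enters $S_n:=V_n\cap B_{r+1}\setminus B_r$. So $\bR_n(\rho_n,V_n\setminus B_r)=\bR_n(\rho_n,S_n)$. Along any subsequence on which $S_n\neq\emptyset$, we may assume that $S_n$ converges to a compact set $S\subseteq F\setminus B_r$. By Lemma \ref{lem:sets},
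\[
\bR_n(\rho_n,S_n)\to m^2R(\rho,S)\geq m^2R(\rho,F\setminus B_r).
\]
This proves $\As{a}$(ii).
\end{proof}

\begin{proof}[Proof of (ii)]
Lemma \ref{lem:lower} gives $\As{a}$(ii) and $\bR_n\geq cR_n$. By \eqref{eq:upper},
\begin{equation}\label{eq:equi}
|\bR_n(x,y)-\bR_n(x',y')|\leq m^2\bigl(R_n(x,x')+R_n(y,y')\bigr).
\end{equation}
A diagonal argument over a countable dense subset of $F$ therefore gives a subsequence along which $\As{a}$(i) holds, with $cR\leq R_a\leq m^2R$.

If $\As{a}$ holds along the whole sequence, then Theorem \ref{thm:aging} applies. Conversely, suppose that $(c_n^{-1}\nu_n,\tilde\law_n)$ converges, and let $R_a,R_a'$ be two subsequential limits. By Theorem \ref{thm:aging}, they give the same distribution of $(\nu,\law^\nu)$, and hence the same $\law^\nu$ for almost every $\nu$. By Lemma \ref{lem:unique}, $R_a=R_a'$ on a dense set, and so everywhere.
\end{proof}

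\begin{proof}[Proof of (iii)]
Without marks, Lemma \ref{lem:poisson} and \eqref{eq:shallow} need only the convergence of $b_n^{-1}\muh_n$, since the depths are independent. We claim that $R_n^\xi(x_i^n,x_j^n)$ is tight in $(0,\infty)$ for $i\neq j$.

Given the depths at one or both of $x,x'$, if these are at least $1$, the mean of $R_n^\xi(x,x')$ is at most $(1\vee m)^2R_n(x,x')$. Summing over pairs as in Lemma \ref{lem:deep} gives tightness from above.

Next, cover $V_n\cap B_r$ by a bounded number of sets of $R_n$-diameter at most $\delta/16$. Suppose that two of them, $U$ and $W$, contain points $x$ and $y$ with $R_n(x,y)\geq\delta$. By \eqref{eq:RF}, the equilibrium potential between $x$ and $y$ varies by at most $1/4$ on each set. Hence $R_n(U,W)\geq\delta/4$, and \eqref{eq:inverse} bounds $\sE[R_n^\xi(U,W)^{-1}]$ uniformly. This gives tightness from below.

Along a subsequence, we can now realize the environments and the points $x_i^n$ so that, in addition, these resistances and $R_n^\xi(\rho_n,V_n\setminus B_r)\in[0,\infty]$, $r\in\mathbb N$, converge almost surely. Then (D1) and (D3) hold almost surely. So does (D2), by \eqref{eq:inverse}, $\As{0}$(ii), Fatou's lemma and monotonicity in $r$. Proposition \ref{prop:det}(iii) completes the proof.
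\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

From now on, resistances are unscaled. A \emph{$k$-diamond} joins two vertices by $k$ disjoint paths of length two. Its resistance is $2/k$, and its averaged resistance is
\[
\beta_k=2m\,\sE\bigl[(\xi_1^a+\dots+\xi_k^a)^{-1}\bigr].
\]
Both kinds of resistance add over blocks joined in series at cut vertices. We embed the chains of blocks below in $\RN$, giving all blocks equal length, and root them at the left end.

(i). A \emph{kite} joins two vertices by one edge and has a triangle attached at its right end. Kites and $2$-diamonds both have resistance $1$ and two extra vertices of degree $2$. Let $G_n$ be a chain of $2n$ blocks. For even $n$, all blocks are kites. For odd $n$, the first $n$ are $2$-diamonds and the others are kites. All but three of the vertices at which blocks end have degree $4$. So, with $a_n=n$ and $b_n=3n$, $\As{0}$ and Assumption \ref{as:marks} hold, and the limit is $[0,2]$ with the Euclidean metric.

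A kite has averaged resistance $m^2$. On the other hand, $(\xi_1^a+\xi_2^a)^{-1}\leq(\zeta_1+\zeta_2)/4$ with equality only if $\xi_1=\xi_2$, so that $\beta_2<m^2$. Along even $n$, we get $R_a(x,y)=m^2|x-y|$. Along odd $n$, the factor is $\beta_2$ on $[0,1]$ and $m^2$ on $[1,2]$. Theorem \ref{thm:compare}(ii) gives the last assertion.

(ii). If $\sE[\xi^a]=\infty$, then $k/(\xi_1^a+\dots+\xi_k^a)\to0$ almost surely. These variables are dominated by the uniformly integrable averages $(\zeta_1+\dots+\zeta_k)/k$, so $k\beta_k\to0$. Let $G_n$ be a chain of $N_n$ copies of the $n$-diamond, where $a_n':=N_n\beta_n\to\infty$. Put $b_n:=nN_n$. Then $\As{0}$ holds with $a_n:=2N_n/n$, and $\As{a}$ holds with $a_n'=o(a_n)$. In both cases the limit is $[0,1]$. By Theorem \ref{thm:aging} and Lemma \ref{lem:unique}, the BTM has a non-constant limit on the time scale $a_n'c_n$. On the scale $a_nc_n$, it thus moves a macroscopic distance from the root in time $o(1)$ with probability bounded below. This excludes tightness. \qed

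\begin{rem}\label{rem:S}
Take a path with $2n+1$ edges, and give the middle edge conductance $1/n$. With $a_n=b_n=n$, $\As{a}$ holds, and the limit consists of two intervals separated by a gap of resistance $m^2$. But the scaled resistance of the middle edge is distributed as $\zeta_1\zeta_2$ and is asymptotically independent of the deep traps. By the law of large numbers and Proposition \ref{prop:det}, the finite-dimensional distributions converge to those of the process with this random gap. By Lemma \ref{lem:unique}, the conclusion of Theorem \ref{thm:aging} fails when $a>0$.
\end{rem}

\section{Applications}\label{sec:appl}

In this section we prove Theorem \ref{thm:examples}. For graphs, Assumption \ref{as:marks} follows from the convergence of degrees. Indeed, suppose that
\begin{equation}\label{eq:degree}
b_n^{-1}\muh_n\to\mu,\qquad b_n^{-1}\sum_{x\in V_n}\delta_{(x,\deg x)}\to\mu\otimes\sP(D\in\cdot)
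\end{equation}
for an integer-valued random variable $D$. Then the assumption holds with $\dot\mu=\mu\otimes\sP(\xi_1^a+\dots+\xi_D^a\in\cdot)$, where $D$ and the $\xi_i$ are independent.

\subsection{The Sierpi\'nski gasket}

Let $G_0$ be a triangle, and obtain $G_{n+1}$ by gluing three copies of $G_n$ at their corners. We embed these graphs in the gasket $F$ in the usual way and root them at a corner. The resistance metric $R$ of $F$ restricts to $(3/5)^nR_n$ on $V_n$ \cite{Kig01}. Hence $\As{0}$ and \eqref{eq:degree} hold with $a_n=(5/3)^n$, $b_n=\#V_n$, the self-similar probability measure $\mu$, and $D=4$.

By symmetry, the averaged resistance between two corners of $G_n$ has the same value $\frac23h_n$ for each pair. The least energy of a flow with divergence $q$ in $G_n^\xi$ is $-\frac12\sum_{x,y}q(x)q(y)R_n^\xi(x,y)$. If $q$ is supported on the corners, the mean of this is $h_n$ times the corresponding least energy in $G_0$. Take the unit current between two corners of $G_1$, and replace its part in each small triangle by the optimal flow with the same divergence in the corresponding copy of $G_n^\xi$. This gives a unit flow in $G^\xi_{n+1}$, and so $h_{n+1}\leq\frac53h_n$. Therefore
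\[
\kappa_a:=\lim_{n\to\infty}(3/5)^nh_n=\inf_n\,(3/5)^nh_n
\]
exists, and it is positive by Lemma \ref{lem:lower}. The unit current of $G_0$ is optimal for $G_0^\xi$ only if $\zeta_3(\zeta_1+\zeta_2)=2\zeta_1\zeta_2$. This fails with positive probability, so $\kappa_a\leq h_0<m^2$.

Fix $k$. The graph $G_n$ is an edge-disjoint union of $3^k$ copies of $G_{n-k}$ that meet only in $V_k$. By Proposition \ref{prop:conc}, the three corner resistances within each copy, divided by $a_n$, converge in probability to $\frac23\kappa_a(3/5)^k$. The trace on $V_k$ is the sum of the traces of the copies. So, by Lemma \ref{lem:finite}, the trace of $a_n\form_{G_n^\xi}$ on $V_k$ converges in probability to $\kappa_a^{-1}(5/3)^k\form_{G_k}$. With Proposition \ref{prop:conc}, this gives $a_n^{-1}\bR_n\to\kappa_aR$ on $V_k$. The union of the $V_k$ is dense, so $\kappa_aR$ is the only limit in Theorem \ref{thm:compare}(ii). Thus $\As{a}$ holds.

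\subsection{The random conductance model, trees and the Erd\H{o}s-R\'enyi graph}

Give the edges of $\ZN$ i.i.d.\ conductances $\gamma_i$, bounded above and away from zero, with $\mathbf E[\gamma_0^{-1}]=1$. Let $V_n=n^{-1}\ZN$ and $a_n=b_n=n$. By the ergodic theorem, $\As{0}$ and Assumption \ref{as:marks} hold almost surely. The limit is $\RN$ with Lebesgue measure, and the marks are distributed as $\gamma_0\xi_0^a+\gamma_1\xi_1^a$. Theorem \ref{thm:compare}(i) gives $\As{a}$ with the metric $m^2|x-y|$. The case of constant conductances is the model of \cite{BC}.

Next, let $G_n$ be a critical Galton-Watson tree conditioned to have $n$ vertices, with an aperiodic offspring law of variance one. Take $a_n=n^{1/2}$ and $b_n=n$. By \cite[Corollary 7.4]{Noda}, the scaled trees converge in distribution to the continuum random tree in the Gromov-Hausdorff-Prohorov sense. This holds jointly with \eqref{eq:degree}, where $D-1$ has the offspring law.

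Finally, let $G_n$ be the largest component of $G(n,n^{-1}+\lambda n^{-4/3})$, and take $a_n=n^{1/3}$ and $b_n=n^{2/3}$. By \cite[Theorem 7.6]{Noda}, the same kind of convergence holds for the resistance metric, and $D-1$ is Poisson with mean one. The surplus of $G_n$ is tight \cite{Ald}.

In both cases, the Skorohod representation theorem gives a coupling in which $\As{0}$, \eqref{eq:degree} and $(1+\fs_n)/a_n\to0$ hold almost surely. By Theorem \ref{thm:compare}(i), Theorems \ref{thm:aging} and \ref{thm:sub} apply to almost every realization, with the metric $m^2R$. Their conclusions therefore hold in distribution, as in Corollary \ref{cor:random}.

\subsection{The Sierpi\'nski carpet}

Let $F$ be the standard planar carpet and $\mu$ its self-similar probability measure. The vertices of $G_n$ are the centers of the $8^n$ squares of level $n$, and two of them are adjacent if the squares share a side. A \emph{cell} $S$ is the intersection of $F$ with such a square, and $S^\circ$ is its intersection with the open square. We use the following known results.

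\begin{enumerate}[label=(C\arabic*)]
\item The standard Dirichlet form $(\form,\cF)$ on $F$ is a strongly local resistance form with $R(x,y)\asymp|x-y|^\vartheta$ for some $\vartheta>0$. On the infinite carpet graph with unit mesh, $R_\infty(x,y)\asymp|x-y|^\vartheta$ and $R_\infty(x,B(x,r)^c)\geq cr^\vartheta$ \cite{BB,BCK,Kig12}.
\item A strongly local resistance form on $F$ whose metric is comparable to $|x-y|^\vartheta$ satisfies sub-Gaussian heat kernel estimates on $L^2(\mu)$ \cite[Theorem 15.10]{Kig12}. Consequently its domain is a Besov space determined by $\vartheta$, and so equals $\cF$ \cite[Theorem 4.1]{KS}. Its energy measures vanish on $S\setminus S^\circ$, since $S^\circ$ is a uniform domain (\cite[Theorem 2.9]{Mur}, which extends \cite[Proposition 4.15]{Hino}).
\item For a cell $S$ of level $k$ and a function $g$ on $S$, let $U_Sg$ be its extension to $F$ by reflections. For a form $\form'$, put $\form'_S(g):=8^{-k}\form'(U_Sg)$. Up to a constant factor, $\form$ is the only non-zero, local, regular, conservative Dirichlet form on $L^2(\mu)$ with the following properties at every level: the maps $f\mapsto U_S(f|_S)$ preserve the domain; the forms $\form'_S$ correspond under isometries between cells; and $\form'(f)=\sum_S\form'_S(f|_S)$ \cite[Theorem 1.2 and Definition 2.15]{BBKT}.
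\end{enumerate}

We first note that $R_n\asymp R_\infty$ on $G_n$, viewed as a subgraph of the infinite graph. One inequality is monotonicity. For the other, extend the equilibrium potential between $x$ and $y$ from $G_n$ to $G_{n+k}$ by reflections, and take its minimum with a cutoff function given by (C1). This yields
\[
R_\infty(x,y)^{-1}\leq8^kR_n(x,y)^{-1}+C3^{-(n+k)\vartheta},
\]
and for a large fixed $k$ the last term is at most half of the left-hand side.

Let $\rho_n,\rho_n'$ be opposite corner vertices, and set $a_n:=\bR_n(\rho_n,\rho_n')$ and $b_n:=8^n$. By \eqref{eq:upper} and Lemma \ref{lem:lower}, $a_n\asymp3^{n\vartheta}$ and $a_n^{-1}\bR_n(x,y)\asymp|x-y|^\vartheta$ on $V_n$. So every subsequence has a further subsequence along which $\As{a}$ holds with a metric $R'\asymp|x-y|^\vartheta$. Let $\form'$ be its resistance form. We show that $\form'$ is a multiple of $\form$.

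By Theorem \ref{thm:aging}, the process associated with $(F,R',\nu)$ is continuous when started at $\rho$. By Lemma \ref{lem:unique}, it is continuous when started at $\nu$-almost any point. So $\form'$ has no jump part \cite[Theorem 5.3.1]{FOT}, and since $\form'(1)=0$, it is strongly local. By (C2), its domain is $\cF$ and its energy measures $\Gamma'(f)$ do not charge boundaries of cells.

Let $\iota:S_1\to S_2$ be an isometry between cells of the same level. For $i=1,2$, short all the vertices of $G_n$ whose squares are not contained in the open square of $S_i$. The two resulting random networks have the same law, via $\iota$, and the shorted sets converge to $W_i:=F\setminus S_i^\circ$. By Lemma \ref{lem:sets}, for $x,y\in S_1^\circ$ the trace of $\form'$ on the three terminals $x,y,W_1$ equals its trace on $\iota(x),\iota(y),W_2$. These traces determine the reproducing kernels of the spaces $\{f\in\cF\mid f|_{W_i}=0\}$. Hence $f\mapsto f\circ\iota$ is an $\form'$-isometry between these spaces. By the formula $\int g\,d\Gamma'(f)=\form'(f,fg)-\frac12\form'(f^2,g)$ and locality,
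\[
\Gamma'(f_1)(S_1^\circ)=\Gamma'(f_2)(S_2^\circ)\qquad\text{if }f_1,f_2\in\cF\text{ and }f_1=f_2\circ\iota\text{ on }S_1 .
\]
Summing over the cells of one level, we get $\form'_S(f|_S)=\Gamma'(f)(S^\circ)$. So $\form'$ has all the properties in (C3), those concerning domains being inherited from $\form$. Thus $R'=\kappa_aR$, where $\kappa_a$ is fixed by the requirement that opposite corners are at distance $1$. Therefore $\As{a}$ holds along the whole sequence.

It remains to check \eqref{eq:degree}. When eight copies of $G_n$ are joined to form $G_{n+1}$, the degree changes for a proportion at most $4(3/8)^n$ of the vertices. Hence the empirical degree distributions of $G_n$ converge, and the limit is the same in every cell. This gives \eqref{eq:degree} and completes the proof of Theorem \ref{thm:examples}. \qed

\end{document}
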